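\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assum}{Assumption}
\newenvironment{proof}{\noindent\textit{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{\bf Single-index vine copulae and the curse of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vines built from simplified or single-index conditional copulae are commonly thought to avoid the curse of dimension. We determine when they do. Suppose that the pair-copula densities of the $k$-th tree lie within H\"older distance $\ep_k$ of independence. Then, for every regular vine, the sample size needed to estimate the $d$-dimensional copula is $\exp\{\Theta(\sum_k\ep_k)\}$, up to powers of $d$. It is polynomial if and only if $\sum_k\ep_k=O(\ln d)$. Without decay it is exponential in $d$, however weak the pairwise dependence, and this is so even for testing whether one conditional Kendall's tau is zero. Parametric vines need only polynomially many observations, but stepwise estimators may then need exponentially many. We also find the minimax rate in fixed dimension, for every degree of smoothness.

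\medskip\noindent
\textit{Key words}: Conditional copulae, minimax risk, simplifying assumption, single-index models, vines

\medskip\noindent
\textit{Running title}: Vines and the curse of dimension
\end{abstract}

\section{Introduction}

\subsection{The framework of single-index vines}

A conditional copula describes how the dependence between two variables changes with a vector of covariates (Patton, 2006). Its nonparametric estimation deteriorates quickly as covariates are added, and two restrictions have been proposed as remedies. Under the simplifying assumption, the conditional copula is constant. Under the single-index assumption of Fermanian and Lopez (2018), it depends on one linear combination of the covariates.

Neither restriction concerns the conditional margins, which remain functions of all the covariates. With kernel estimates of the margins, Fermanian and Lopez need an order of smoothness larger than the number of covariates to get asymptotic normality. Vines (Bedford and Cooke, 2002; Aas et al., 2009) seem to remove this last obstacle. They build the conditional margins recursively from other conditional copulae, so that the whole model consists of functions of two or three variables. The question of this paper is whether such a model is really free from the curse of dimension.

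\medskip

Let $X$ have a copula density $p$ on $[0,1]^d$, $d\ge3$. A regular vine $\Vc$ is a sequence of trees $T_1,\ldots,T_{d-1}$. The tree $T_k$ has $d-k$ edges, each with a label $e=(i,j|D)$, $|D|=k-1$. The edge $e$ carries a conditional copula density $c_e(u,v|x_D)$, called a pair copula. It transforms two \emph{inputs} $U_{i|D}$, $U_{j|D}$ into two \emph{outputs}
\begin{equation}\label{rec}
U_{i|D\cup j}=\int_0^{U_{i|D}}c_e(t,U_{j|D}|x_D)\,dt,\qquad
U_{j|D\cup i}=\int_0^{U_{j|D}}c_e(U_{i|D},t|x_D)\,dt .
\end{equation}
The two partial integrals of $c_e$ are its $h$-functions. We use the following standard facts (Bedford and Cooke, 2001, 2002; Czado, 2019).
\begin{itemize}
\item[(V1)] The inputs of $T_1$ are the coordinates $x_i$. The inputs of $T_k$, $k\geq 2$, are outputs of $T_{k-1}$.
\item[(V2)] For any choice of pair copulae, $p(x)=\prod_e c_e(U_{i|D},U_{j|D}|x_D)$ is a copula density. Under $p$, $U_{i|D}$ is the conditional cdf of $X_i$ given $X_D=x_D$, evaluated at $x_i$, and $c_e$ is the conditional copula density of $(X_i,X_j)$ given $X_D$.
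\item[(V3)] For any edge $(i,j|D)$, the edges that involve only variables of $D\cup\{i,j\}$ form a regular vine on these variables.
\end{itemize}

Write $\|f\|_s$ for the H\"older norm of order $s>0$ on a box. If $r$ is the largest integer smaller than $s$, it is the maximum of the sup-norms of the derivatives of order at most $r$ and of the $(s-r)$-H\"older constants of the derivatives of order $r$.

\begin{assum}\label{A1}
Fix $s>0$, $L\ge2$, $m\in\{0,1\}$ and $\ep_1,\ldots,\ep_{d-1}\in[0,L]$. For every $e\in T_k$,
$$c_e(u,v|x_D)=g_e(u,v,\beta_e'x_D),\qquad |\beta_e|_1\le1,\qquad g_e\ge1/L,\qquad\|g_e-1\|_s\le\ep_k,$$
where $g_e(\cdot,\cdot,t)$ is a copula density for every $t\in[-1,1]$. If $m=0$ or $k=1$, then $g_e$ does not depend on $t$.
\end{assum}

Let $\Pc_m(\Vc)$ be the corresponding set of densities, and $\Pc_m$ the union of these sets over all $\Vc$. Thus $m=0$ gives simplified vines and $m=1$ gives single-index vines. The key quantity is
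$$S:=\ep_1+\cdots+\ep_{d-1}.$$
The $\ep_k$ may depend on $d$. Unless otherwise stated, $C$ and $\kappa$ denote large and small positive constants that depend only on $(s,L)$ and may change from line to line.

\ex{Example 1:} if $g_e(u,v,t)=c_{\psi_e(t)}(u,v)$ for a parametric family $(c_\theta)$ and an unknown link $\psi_e$, then the edge $e$ is a single-index copula in the sense of Fermanian and Lopez, with covariate $X_D$. The lower trees are a model for its conditional margins.

\subsection{The minimax criterion}

Set $\TV(p,q)=\frac12\int|p-q|$. For an i.i.d.\ sample of size $n$ and a class $\Pc$, define
$$\Rc_n(\Pc)=\inf_{\hat p}\sup_{p\in\Pc}E_p\,\TV(\hat p,p),\qquad n^*(\Pc,\eta)=\min\{n:\Rc_n(\Pc)\le\eta\},$$
where $\hat p$ ranges over all estimators whose values are probability densities. Our main result follows from Theorems~\ref{T_upper} and~\ref{T_lower} and Example~3 below.

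\begin{theorem}\label{T_main}
Let $s\ge1$ and $0<\eta\le10^{-4}$. For every $d\ge 3$ and every regular vine $\Vc$,
$$\left(\frac{\kappa e^{\kappa S}}{d^2}\right)^{1/s}\le\; n^*(\Pc_0(\Vc),\eta)\;\le\; n^*(\Pc_1,\eta)\;\le\left(\frac{Cd^3e^{2S}}{\eta}\right)^{2+3/s}.$$
In particular, the required sample size is polynomial in $d$ if and only if $S=O(\ln d)$.
\end{theorem}

The criterion is the same for all vines, for simplified and single-index pair copulae, and for known and unknown structures. It is also the same for known and unknown margins (Remark~\ref{R_margins}).

\ex{Example 2:} let $\ep_k=\ep k^{-a}$, with $\ep>0$ fixed and arbitrarily small. If $a\ge1$, then $n^*$ is polynomial. If $0\le a<1$, then $\ln n^*$ is of exact order $d^{1-a}$. For a vine truncated after $t$ trees, $\ep_k=\ep\one(k\le t)$, the sample size is polynomial if and only if $t=O(\ln d)$.

\medskip

The other results of the paper show how far this dichotomy extends.
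\begin{itemize}
\item For simplified vines with $s>1$ and $S=O(\ln d)$, a rank-based stepwise estimator succeeds with polynomial sample size and computing time (Theorem~\ref{T_step}).
\item The curse is not confined to a worst case. It occurs around every vine in which one variable is strongly determined by the others in the sense of Theorem~\ref{T_local}.
\item It is not due to the total variation loss. It also affects prediction, and tests on one conditional Kendall's tau (Theorem~\ref{T_tau}).
\item Parametric vines escape it without any decay, but their stepwise estimators may not (Example~5 and Proposition~\ref{P_step}).
\item In fixed dimension, the minimax exponent is free of $d$ if and only if $s\ge1$. For $s<1$, it decreases geometrically with $d$ (Theorem~\ref{T_fixed}).
\end{itemize}

The closest earlier work is Nagler and Czado (2016). For fixed $d$ and continuously differentiable pair copulae, they prove under high-level conditions that a stepwise estimator of a simplified vine converges at the bivariate rate. They conclude that the curse of dimension is evaded. Theorem~\ref{T_main} is consistent with their theorem, whose constants depend on $d$, but it shows that the conclusion fails for every estimator unless $S=O(\ln d)$. Bos and Schmidt-Hieber (2024) give upper bounds in fixed dimension for densities with a composition structure, including vines.

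In growing dimension, Gauss and Nagler (2025) give sufficient conditions for the consistency of the parametric stepwise estimator of Aas et al.\ (2009). Their numerical experiments suggest that these conditions hold when the higher trees approach independence fast enough. They verify them for Farlie--Gumbel--Morgenstern (FGM) copulae with parameters bounded by $(k+1)^{-a}$, $a>1$. Holmsen et al.\ (2026) observe numerically that errors accumulate along the trees until a nonparametric estimator breaks down. We know of no earlier lower bound that depends on the depth of the vine.

Some ideas come from other areas. The condition on $S$ is a nonlinear counterpart of the summability of partial autocorrelations in Baxter (1961). The concentration of a variable along a sequence of pair copulae is the mechanism of the posterior matching scheme of Shayevitz and Feder (2011). Lemma~\ref{L_contract} measures it by a square-root potential, as in Ar\i kan (2009). The products of smoothness indices in Theorem~\ref{T_fixed} are of the kind found by Schmidt-Hieber (2020) in regression.

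Two limitations should be noted. Our upper bounds require bounded pair-copula densities, whereas the lower bounds apply to any larger class. And we do not identify the best constant in front of $S$.

\section{Consistency in growing dimension}

\subsection{The convergence of minimum distance estimators}

We use the estimator of Yatracos (1985); see Devroye and Lugosi (2001, Theorem 6.3). Given $M$ densities $p_1,\ldots,p_M$, it selects one of them in such a way that, for any true density $p$,
\begin{equation}\label{yat}
E\,\TV(\hat p,p)\le3\min_l\TV(p_l,p)+C\sqrt{\ln(2M)/n}.
\end{equation}
Let $\Gc$ be a set of functions that can be covered by $e^{H(\gamma)}$ sup-norm balls of radius $\gamma$. Let $\Pc_m[\Gc]$ be the part of $\Pc_m$ in which every $g_e$ belongs to $\Gc$.

\begin{theorem}\label{T_upper}
If $s\ge1$, then, for every $\gamma\in(0,1)$,
$$\Rc_n(\Pc_m[\Gc])\le Cd^3e^{2S}\gamma+Cd\sqrt{\frac{H(\gamma)+md\ln(3/\gamma)+\ln d}{n}}.$$
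\end{theorem}

\begin{proof}
Fix a structure. For each edge, partition the admissible pairs $(g_e,\beta_e)$ into at most $e^{H(\gamma)}(3/\gamma)^{md}$ cells, within which $g_e$ varies by at most $2\gamma$ in sup-norm and $\beta_e$ by at most $2\gamma$ in $\ell^1$. The index is ignored when $m=0$. Choose one pair in each nonempty cell.

Two pairs in the same cell give pair copulae, and hence $h$-functions, at distance at most $2(1+L)\gamma$. By Lemma~\ref{L_stab}, the chosen vines form a net of radius $Cd^3e^{2S}\gamma$ in total variation. A vine has fewer than $d^2$ edges, and there are at most $d^{d^2}$ structures by Cayley's formula. Apply~(\ref{yat}) to the union of the nets.
\end{proof}

\subsection{Examples}

\noindent\textit{Example 3: H\"older pair copulae.} The unit H\"older ball in $r$ variables satisfies $H(\gamma)\le C\gamma^{-r/s}$ (Kolmogorov and Tikhomirov, 1961). With $r=2+m$ and $\gamma=n^{-s/(2s+2+m)}$, we get
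\begin{equation}\label{holder}
\Rc_n(\Pc_m)\le Cd^3e^{2S}\,n^{-s/(2s+2+m)},\qquad s\geq 1 .
\end{equation}
This is the upper bound in Theorem~\ref{T_main}.

\ex{Example 4: unknown links.} In Example 1, suppose that $\theta\mapsto c_\theta$ is Lipschitz in sup-norm and that the links lie in a H\"older ball of order $s$. Then $H(\gamma)=O(\gamma^{-1/s})$, and the risk is $O(d^3e^{2S}n^{-s/(2s+1)})$.

\ex{Example 5: parametric pair copulae.} Let $m=0$ and $H(\gamma)=O(\ln(2/\gamma))$, as for Frank or FGM copulae with parameters in a suitable compact set. Take $\gamma=(nd^3e^{2S})^{-1}$. Since $S\le Ld$, the risk is $O(\{d^2(d+\ln n)/n\}^{1/2})$. Thus $n\gg d^3$ suffices, without any decay of the $\ep_k$.

\begin{remark}\label{R_margins}\rm
The bound $n^*\le(Cde^S/\eta)^C$, $s\ge 1$, remains true when the margins are unknown and only continuous. Put $\zeta=n^{-1/3}$ and $B=\lceil\zeta^{-1/2}\rceil$. Use half of the sample to cut each axis at the empirical quantiles of levels $l/B$. Replace each remaining observation by a uniform point in the corresponding cube of the regular grid of mesh $1/B$.

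With probability at least $1-Cd\exp(-\kappa n^{1/3})$, all the cuts are within $\zeta$ of $l/B$ on the copula scale. By induction in~(\ref{rec}), the outputs are $e^{3S}$-Lipschitz in $x$ for the maximum norm, so $\ln p$ is $Cd^2e^{3S}$-Lipschitz. For $B\zeta\le1/4$, the new observations therefore have a density $\tilde p$ with
$$|\ln(\tilde p/p)|\le Cd^2e^{3S}(B^{-1}+\zeta)+CdB\zeta\le Cd^2e^{3S}n^{-1/6}.$$
Since~(\ref{yat}) holds for any true density, only a term of this order is added to~(\ref{holder}).
\end{remark}

\subsection{A stepwise estimator based on ranks}

The minimum distance estimator cannot be computed in practice. We now give one that can, for a simplified vine with known structure and unknown continuous margins. Let $1<s\le2$. Larger values of $s$ reduce to $s=2$, after multiplying $L$ and the $\ep_k$ by a constant.

Split the sample into $d$ blocks of size $n_0=\lfloor n/d\rfloor$, numbered $0,\ldots,d-1$. Set $b=n_0^{-1/(3s+3)}$. For $v\le1/2$, define the kernel
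$$w_v=3b^{-1}\one_{[v,v+b/2]}-b^{-1}\one_{(v+b/2,v+b]},$$
and use its mirror image about $v$ for $v>1/2$. Then $\int w_v=1$ and $\int(t-v)w_v(t)\,dt=0$.

The empirical marginal cdfs of block $0$ provide the estimated inputs of $T_1$. For an edge of $T_k$ with estimated inputs $(\hat U,\hat V)$, let $E_n$ be the average over block $k$, and set
\begin{equation}\label{hhat}
\hat h(u|v)=u+\frac{E_n[\one(\hat U\le u)w_v(\hat V)]}{E_n[w_v(\hat V)]}-E_n[\one(\hat U\le u)],
\end{equation}
truncated to $[0,1]$, and equal to $u$ if the denominator vanishes. Estimate the other $h$-function symmetrically, and use both in~(\ref{rec}).

Let $\hat c_e(u,v)$ be the difference quotient of $\hat h(\cdot|v)$ over an interval of length $\sqrt b$ in $[0,1]$ with end point $u$. Finally, $\hat p(x)$ is the product of the $\hat c_e$ at their estimated inputs, the recursion being started from $x$. It depends only on the ranks, and it is computed in time polynomial in $(n,d)$.

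\begin{theorem}\label{T_step}
Let $s>1$, $p\in\Pc_0(\Vc)$ and $\eta\in(0,1)$. If $n\ge(Cde^S/\eta)^C$, then $\sup_x|\ln(\hat p(x)/p(x))|\le\eta$ with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
We work on the copula scale. Given the earlier blocks, the estimated inputs of $T_k$ are fixed functions of $x$. Put $\zeta=n_0^{-1/3}=b^{s+1}$. By the Vapnik--Chervonenkis inequality, the following holds with probability at least $1-Cd^2\exp(-\kappa n_0^{1/3})$. The empirical marginal cdfs are within $\zeta$ of the true ones and, for every edge, the empirical and true probabilities that $(\hat U,\hat V)$ falls in a rectangle differ by at most $\zeta$. We stay on this event.

\medskip
\textbf{a. One edge.} Let $(i,j|D)\in T_k$ have density $c$ and true inputs $(U,V)$. Suppose that $|\hat U-U|$ and $|\hat V-V|$ are everywhere at most $\delta\le b/32$. Fix $(u,v)$, and write
$$Y=\one(\hat U\le u),\qquad w=w_v(\hat V),\qquad f(t)=h(u|t)-u,\qquad \ep=\ep_k.$$
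Then $\|f\|_s\le\ep$ and $\int f=0$.

Given $X_D$, the pair $(U,V)$ has density $c$, $\hat U$ is a function of $U$, and $\hat V$ is a function of $V$. Hence $Y=\one(U\in A)$ for a set $A=A(X_D)$ with $[0,u-\delta]\subset A\subset[0,u+\delta]$. Denoting its length by $|A|$, we get
\begin{equation}\label{condY}
E[Y|X_D,V]=|A|+\int_A\{c(t,V)-1\}\,dt=|A|+f(V)+O(\ep\delta).
\end{equation}
In particular, $EY=E|A|+O(\ep\delta)$.

The conditional cdf of $\hat V$ given $X_D$ is within $\delta$ of the uniform one. So, for any function $g$ of total variation $\mathrm{var}(g)$,
$$\Big|E[g(\hat V)|X_D]-\int_0^1 g\Big|\le\delta\,\mathrm{var}(g).$$
With $g=w_v$ and $g=|w_v|$, this gives $|E[w|X_D]-1|\le8\delta/b$ and $E|w|\le C$. Consequently $\mathrm{Cov}(|A|,w)=O(\delta^2/b)$. The function $g=w_v\{f-f(v)\}$ has variation $O(\ep)$ and integral $O(\ep b^s)$. Therefore
$$E[wf(\hat V)]=f(v)Ew+O(\ep\delta+\ep b^s).$$
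Multiply~(\ref{condY}) by $w$, take expectations, and use $|f(V)-f(\hat V)|\le\ep\delta$. We obtain
$$\frac{E[Yw]}{Ew}-EY=f(v)+O(\ep\delta+b^s+\delta^2/b).$$
Replacing $E$ by $E_n$ adds $O(\zeta/b)=O(b^s)$. Thus $\|\hat h-h\|_\infty\le C(\ep\delta+b^s+\delta^2/b)$. Note that the term which is linear in $\delta$ carries a factor $\ep$, and no factor $1/b$.

\medskip
\textbf{b. The recursion.} Let $\delta_k$ be the largest error in the outputs of $T_k$, with $\delta_0\le\zeta$. For some constant $C_1\ge32$, step a gives
$$\delta_k\le(1+C_1\ep_k)\delta_{k-1}+C_1(b^s+\delta_{k-1}^2/b),$$
as long as $\delta_{k-1}\le b/32$. Put $\bar\delta=C_1de^{C_1S+1}b^s$, and assume $C_1\bar\delta\le b/d$. As long as $\delta_{k-1}\le\bar\delta$, we have $C_1\delta_{k-1}^2/b\le\delta_{k-1}/d$. By induction, $\delta_k\le\bar\delta\le b$ for all $k$.

It follows that every $\hat h$ has error $O(b)$, and every $\hat c_e$ has error $O(\sqrt b)$. Since $c_e\ge1/L$, we get $|\ln(\hat p/p)|\le Cd^2\sqrt b$. As $s>1$, all the conditions on $b$ and $n_0$ hold for the stated sample size.
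\end{proof}

\section{The curse of dimension}

\subsection{Notations}\label{S_not}

We parametrize the FGM family and its $h$-function as
$$c_\theta(u,v)=1+\theta(1-2u)(2v-1),\qquad h_\theta(u|v)=u+\theta u(1-u)(2v-1).$$
The density is symmetric, $\|c_\theta-1\|_s\le4|\theta|$, and Kendall's tau is $-2\theta/9$. If $\theta>0$, then $h_\theta$ increases in both of its arguments.

Let $(i,j|D)$ be the top edge, that is, the only edge of $T_{d-1}$. Follow its first input backwards by (V1). This orders the variables other than $i$ as $j_1,\ldots,j_{d-1}=j$, in such a way that
$$e_k:=(i,j_k|j_1,\ldots,j_{k-1})\in T_k,\qquad k=1,\ldots,d-1.$$
We call these edges the \emph{line} of $i$. By (V3) and a count of the edges, the remaining edges form a vine on the variables $X_{-i}$. If they all carry the independence copula, then the $X_{j_k}$ are i.i.d.\ uniform, and $X_{j_k}$ is the second input of $e_k$.

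For an integer $K$, let $I_l=[(l-1)/K,l/K)$. Given $\omega\in[-1,1]^K$, write $\omega(v)=\omega_l$ for $v\in I_l$. Let $N$ be the smallest odd integer larger than $s+1$, and set $\chi_K(v)=\sin^N(2\pi Kv)$. This function has integral zero on each $I_l$, and it vanishes to order $N$ at the end points. Hence $\|\omega\chi_K\|_s\le CK^s$.

Finally, let $\Pi$ be a product of at most three factors of the forms $|\chi_K(V)|$, $V(1-V)$ or $|2V-1|$, where the variables $V$ are uniform and arbitrarily dependent. A union bound gives
\begin{equation}\label{small}
P(\Pi<y)\le Cy^\kappa,\qquad y>0.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{T_lower}
Let $s>0$. For every regular vine $\Vc$, if $n^s\le\kappa e^{\kappa S}/d^2$, then $\Rc_n(\Pc_0(\Vc))\ge1/8000$.
\end{theorem}

In the proof, only one pair copula is unknown. The others are FGM or independence copulae. We show that a very small change in the unknown one is amplified by the later trees, and we measure the amplification by geometric means.

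\medskip
\begin{proof}
Let $k_0$ be the first $k$ with $\ep_k\ge1/d$. If there is none, then $S\le1$ and the statement is void. Put $\theta_k=\ep_k/(4L)\le1/4$. Assign $c_{\theta_k}$ to every edge of $T_k$, $k>k_0$. Assign independence to all the other edges, except for one edge of $T_{k_0}$, which we now choose.

\medskip
\textbf{a. Choice of the edge.} Give weight one to an output of the top edge. Then pass the weights down through the trees $T_k$, $k>k_0$, as follows. An output $h_{\theta_k}(U|V)$ of weight $w$ passes the weight $(1-\theta_k/100)w$ to $U$ and the weight $\theta_kw/4$ to $V$. Weights received from different outputs are added.

The outputs $r$ of $T_{k_0}$ end up with weights $w_r\ge0$, and
$$\sum_rw_r\ge\prod_{k>k_0}(1+\theta_k/5)\ge e^{\kappa(S-1-L)}.$$
There are at most $2d$ such outputs. So one of them, say $r_0=U_{i|D\cup j}$, satisfies $w_{r_0}\ge\kappa e^{\kappa S}/d$. In this proof, $(i,j|D)$ denotes the edge that produces $r_0$. Its inputs are $x_i$ and $x_j$.

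\medskip
\textbf{b. The perturbation.} Let $J=[10^{-3},1-10^{-3}]$. Fix a smooth function $\varphi\ge0$, compactly supported in $(0,1)$, with $\varphi(t)=t$ on $J$. Take $K=2n$ and $\delta=\kappa\ep_{k_0}K^{-s}$. For $\omega\in\{0,1\}^K$, give the chosen edge the copula density
$$1+\delta\,\omega(v)\,\varphi'(u)\,\varphi'(\{Kv\}),$$
where $\{\cdot\}$ is the fractional part. For $\kappa$ small, the resulting vine $p_\omega$ belongs to $\Pc_0(\Vc)$.

On the slab $\{x_j\in I_l\}$, the density $p_\omega$ depends on $\omega$ only through $\omega_l$. Let $p_0$ and $p_1$ correspond to the two constant vectors $\omega$. By Lemma~\ref{L_assouad}(i), the minimax risk is at least $\TV(p_0,p_1)/4$. We therefore suppose that
\begin{equation}\label{close}
\TV(p_0,p_1)\le1/2000,
\end{equation}
and seek a contradiction.

Expectations are now taken under $p_0$. For an output $r$, let $\Delta_r(x)$ be its value in the vine $p_1$ minus its value in the vine $p_0$. By~(\ref{close}) and Lemma~\ref{L_cdf}, $E|\Delta_r|\le10^{-3}$ for every $r$.

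The event $G=\{X_i\in J,\ \{KX_j\}\in J\}$ has probability at least $0.996$. The two outputs of the chosen edge have
$$\Delta=\delta\varphi(x_i)\varphi'(\{Kx_j\})\qquad\text{and}\qquad\Delta=\delta K^{-1}\varphi'(x_i)\varphi(\{Kx_j\}).$$
On $G$, the first is at least $10^{-3}\delta$ and the second is nonnegative. The other outputs of $T_{k_0}$ have $\Delta=0$.

\medskip
\textbf{c. One step of amplification.} Consider an output $r=h_\theta(U|V)$ of $T_k$, where $k>k_0$ and $\theta=\theta_k$. Let $(U',V')$ be the inputs in the vine $p_1$. We have the exact identity
\begin{equation}\label{ident}
\Delta_r=A\Delta_U+B\Delta_V,\qquad A=1+\theta(1-U-U')(2V'-1),\qquad B=2\theta U(1-U).
\end{equation}
Since $A\geq 3/4$ and $B\ge0$, induction shows that all the $\Delta_r$ are nonnegative on $G$.

For a variable $Y$ that is bounded and nonnegative on $G$, let $\GM(Y)=\exp E[\ln Y|G]$, which may be zero. This functional is multiplicative. It is also superadditive: by Jensen's inequality,
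$$\GM\Big(\frac{Y}{Y+Y'}\Big)+\GM\Big(\frac{Y'}{Y+Y'}\Big)\le1$$
whenever $\GM(Y+Y')>0$, and the other case is trivial. Thus~(\ref{ident}) gives
$$\GM(\Delta_r)\ge\GM(A)\GM(\Delta_U)+\GM(B)\GM(\Delta_V).$$

We bound the two coefficients. The variable $U$ is uniform, and $\ln\{U(1-U)\}$ is negative with mean $-2$. Hence $\GM(B)\ge2\theta e^{-2/0.996}\ge\theta/4$.

The pair $(U,V)$ has density $c_\theta$, so $E\ln c_\theta(U,V)\ge0$. As $\ln c_\theta\le\theta$, this implies $E[\one_G\ln c_\theta(U,V)]\ge-0.004\,\theta$. Moreover,
$$|A-c_\theta(U,V)|\le\theta(|\Delta_U|+2|\Delta_V|),$$
and both $A$ and $c_\theta$ are at least $3/4$. Therefore $E|\ln A-\ln c_\theta(U,V)|\le0.004\,\theta$. It follows that $\GM(A)\ge\exp(-0.008\,\theta/0.996)\ge1-\theta/100$. We have proved
\begin{equation}\label{gm}
\GM(\Delta_r)\ge(1-\theta_k/100)\,\GM(\Delta_U)+(\theta_k/4)\,\GM(\Delta_V).
\end{equation}

\medskip
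\textbf{d. Conclusion.} Iterate~(\ref{gm}) from the top output, whose $\Delta$ is at most one. The coefficients are the weights of step a. Hence
$$1\ge\sum_rw_r\,\GM(\Delta_r)\ge10^{-3}\,\delta\, w_{r_0}\ge\frac{\kappa e^{\kappa S}}{d^2n^s}.$$
This is impossible if the constant in the statement is small enough.
\end{proof}

Theorem~\ref{T_lower} uses well-chosen signs in the higher trees. The next result applies to a given vine density $p$, whose pair copulae need not be simplified, smooth or bounded. Consider the line $e_1,\ldots,e_{d-1}$ of a variable $i$ of the top edge, and set
$$\Lambda=\sum_{k=2}^{d-1}\ln c_{e_k},$$
where each density is evaluated at its inputs. For $\ep\in(0,1]$, let $\mathcal N(p,\ep)$ be the set of vines obtained by replacing $c_{e_1}$ with a copula density at $\|\cdot\|_s$-distance at most $\ep$. All the other pair copulae are left unchanged.

\begin{theorem}\label{T_local}
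If $c_{e_1}\ge1/L$, then, for every $t>0$,
$$\Rc_n(\mathcal N(p,\ep))\ge P_p(\Lambda>t)-Cn\ep^{-1}e^{-\kappa t}.$$
\end{theorem}

\begin{proof}
Let $W=U_{i|j_1}$. The edges $e_2,\ldots,e_{d-1}$ depend on $x_i$ only through $W$. The composition of their $h$-functions is a cdf in $W$, with density $f(W|x_{-i})=e^\Lambda$. So $(W,X_{-i})$ has density $p(x_{-i})f(w|x_{-i})$, whatever the copula on $e_1$.

Take $K=\lceil e^{t/(4s)}\rceil$, $\delta=\kappa\ep K^{-s}$ and $y=e^{-t/4}$. Draw the $\omega_l$ independently and uniformly on $[-1,1]$, and add $\delta(1-2u)\omega(v)\chi_K(v)$ to $c_{e_1}$. This gives a density $p_\omega\in\mathcal N(p,\ep)$, in which $W$ becomes
$$W_\omega(x)=W(x)+\delta\,\omega(x_{j_1})\,\rho(x),\qquad\rho(x)=\chi_K(x_{j_1})\,x_i(1-x_i).$$
Let $\mathcal U$ be the union of the slabs $\{x_{j_1}\in I_l\}$ that contain no observation. Define
$$\Ac=\{x\in\mathcal U:\ |\rho(x)|\ge y,\ f(W_\omega(x)|x_{-i})>e^t\}.$$
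By~(\ref{small}), $\int_\Ac p_\omega\ge P_p(\Lambda>t)-n/K-Cy^\kappa$.

The likelihood does not involve the $\omega_l$ of the empty slabs, so these remain uniform given the data. If $x\in\mathcal U$ and $|\rho(x)|\ge y$, then $W_\omega(x)$ is conditionally uniform on an interval of length at least $2\delta y$. The set $\{w:f(w|x_{-i})>e^t\}$ has length at most $e^{-t}$. By Fubini's theorem, any estimator satisfies
$$E\int_\Ac\hat p\le\frac{e^{-t}}{2\delta y}\le C\ep^{-1}e^{-t/2}.$$
It remains to use $\TV(\hat p,p_\omega)\ge\int_\Ac(p_\omega-\hat p)$.
\end{proof}

\subsection{Examples cont'd}

\noindent\textit{Example 3 cont'd.} Let $p\in\Pc_0(\Vc)$, and suppose that the Kendall's taus along the line are at least $\tau_0>0$ in absolute value, with any signs. Each pair copula $c$ of the line satisfies $\tau_0\le4\TV(c,1)$, so $\int c\ln c\ge\tau_0^2/8$ by Pinsker's inequality. Thus $I:=E\Lambda\ge(d-2)\tau_0^2/8$. Since $\Lambda\le L(d-2)$, we get $P(\Lambda>I/2)\ge\tau_0^2/(16L)$. Around every such vine, the risk stays away from zero until $n$ is exponential in $d$.

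\ex{Example 6: Gaussian pair copulae.} Let $e_2,\ldots,e_{d-1}$ be Gaussian, with correlations $|\rho_k|\ge\rho_0>0$, and let $c_{e_1}\ge 1/L$. Given $X_{-i}$, the normal score of $W$ is Gaussian with variance $\sigma^2=\prod_{k\ge2}(1-\rho_k^2)$. Hence $\Lambda\ge\ln(1/\sigma)-\xi^2/2$ for a standard normal variable $\xi$. Taking $t=\frac12\ln(1/\sigma)$, we see that the risk tends to its maximal value $1$ whenever $\ln n=o(d)$.

\ex{Example 5 cont'd.} Give the line of $i$ the copulae $c_{\theta_1},\ldots,c_{\theta_{d-1}}$, with $\theta\in\Theta:=[1/4,1/2]^{d-1}$, and give independence to the other edges. By Example 5, the density $p_\theta$ can be estimated consistently when $n\gg d^3$. Call an estimator $\hat\theta\in\Theta$ \emph{stepwise} if $\hat\theta_1$ depends only on the observations of $(X_i,X_{j_1})$. The other components may be arbitrary. This covers sequential maximum likelihood and the sequential inversion of Kendall's tau.

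\begin{proposition}\label{P_step}
Every stepwise estimator satisfies $\sup_{\theta\in\Theta}E_\theta\TV(p_{\hat\theta},p_\theta)\ge1-C\sqrt n\,e^{-\kappa d}$.
\end{proposition}

\begin{proof}
We may assume that $d$ is large. Write $\xi=2X_{j_1}-1$, $Z=(X_{j_2},\ldots,X_{j_{d-1}})$, $\Psi=\xi X_i(1-X_i)$ and $W_\theta=X_i+\theta_1\Psi$. Under $p_\theta$, the pair $(W_\theta,Z)$ is independent of $\xi$, and $W_\theta$ is uniform. Let $\mu_\theta(Z)=E_\theta[W_\theta|Z]$. By Lemma~\ref{L_contract},
$$E_\theta|W_\theta-\mu_\theta(Z)|\le q:=e^{-(d-2)/384}.$$
Hence the event $\Ac_\theta=\{|W_\theta-\mu_\theta(Z)|\le\sqrt q\}$ has $P_\theta(\Ac_\theta)\ge1-\sqrt q$.

Suppose that $|\theta_1'-\theta_1|\ge q^{1/4}$. On $\Ac_\theta\cap\Ac_{\theta'}$, the variable $\Psi$ lies in an interval of length $4q^{1/4}$ that depends only on $Z$. For fixed $W_\theta$, implicit differentiation gives
$$\frac{\partial\Psi}{\partial\xi}=\frac{X_i(1-X_i)}{1+\theta_1\xi(1-2X_i)}\ge\frac49\,W_\theta(1-W_\theta).$$
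Since $\xi$ is uniform given $(W_\theta,Z)$, we get $P_\theta(\Ac_\theta\cap\Ac_{\theta'})\le Cq^{1/8}$. Therefore $\TV(p_\theta,p_{\theta'})\ge1-Cq^{1/8}$.

Now take $M=\lceil q^{-1/8}\rceil$ values of $\theta_1$, spaced $3q^{1/4}$ apart. The corresponding laws of the bivariate sample are within $C\sqrt n\,q^{1/8}$ of each other in total variation. The $M$ events $\{|\hat\theta_1-\theta_1|<q^{1/4}\}$ are disjoint. So one of them has probability at most $1/M+C\sqrt n\,q^{1/8}$ under its own parameter, and the result follows.
\end{proof}

\section{Conditional Kendall's tau}

One may hope that a single conditional copula is easier to estimate than the whole density. Consider the top edge $(i,j|D)$, that is, the copula of $(X_i,X_j)$ given the $d-2$ covariates $Z=X_D$.

In this section, $d\ge4$, $\ep_k=\ep>0$ for all $k$, and the constants may also depend on $\ep$. Put $\theta=\ep/(4L)$. For $\rho\in\{0,\theta\}$, let $\mathcal Q_\rho$ be the set of densities in $\Pc_0(\Vc)$ whose top pair copula is $c_\rho$. Under $\mathcal Q_0$, $X_i$ and $X_j$ are independent given $Z$. Under $\mathcal Q_\theta$, their conditional Kendall's tau is $-2\theta/9$, which does not depend on $d$.

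\begin{theorem}\label{T_tau}
For every regular vine and every test $\phi$ with values in $[0,1]$,
$$\sup_{p\in\mathcal Q_0}E_p\phi+\sup_{p\in\mathcal Q_\theta}E_p(1-\phi)\ge1-Cn^2e^{-\kappa d}.$$
The same holds for the single-index vines of Example 1 with the FGM family, even when all the indices and all but one of the links are known.
\end{theorem}

\begin{proof}
\textbf{a. Two mixtures.} Write $Z_k=X_{j_k}$. Give independence to the edges off the line of $i$. Give $c_\theta$ to $e_3,\ldots,e_{d-2}$, and $c_\rho$ to the top edge. Let $\delta=\kappa K^{-s}\le1/2$, and draw the $\omega_l$ independently and uniformly on $[-1,1]$.
\begin{itemize}
\item In the simplified case, $e_1$ has density $1+\delta(1-2u)\omega(v)\chi_K(v)$, and $e_2$ is independence. Set $\lambda=\delta\chi_K(Z_1)$.
\item In the single-index case, $e_1$ is independence, and $e_2$ is FGM with parameter $\delta\omega(Z_1)\chi_K(Z_1)$. Set $\lambda=\delta\chi_K(Z_1)(2Z_2-1)$.
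\end{itemize}
In both cases, the output $W=U_{i|j_1,j_2}$ is
\begin{equation}\label{WX}
W=X_i+tX_i(1-X_i),\qquad t=\lambda\,\omega(Z_1).
\end{equation}

Let $H_Z$ be the composition of the $h$-functions of $e_3,\ldots,e_{d-2}$. An observation with $\rho=\theta$ is generated as follows. Draw $Z$ uniformly, and independently draw $(V,X_j)$ from $c_\theta$. Put $W=H_Z^{-1}(V)$, and solve~(\ref{WX}) for $X_i$. For $\rho=0$, keep $Z$ and $X_j$, but replace $V$ by an independent uniform variable $V'$, which gives $W'$. By Lemma~\ref{L_contract}, $W$ is uniform and
$$E|W-W'|\le q:=e^{-\theta^2(d-4)/24}.$$

\medskip
\textbf{b. One observation.} Fix $(Z,X_j,V,V')$. Then $t$ is uniform on $[-|\lambda|,|\lambda|]$. Set $T_W(x)=(W-x)/\{x(1-x)\}$. By~(\ref{WX}), $X_i$ has the density
$$f_W(x)=\one(|T_W(x)|\le|\lambda|)\,\frac{1+T_W(x)(1-2x)}{2|\lambda|\,x(1-x)}.$$
On its support, $W(1-W)\le\frac32x(1-x)$, and so
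$$|T_{W'}(x)-T_W(x)|\le\gamma:=\frac{3|W-W'|}{2W(1-W)}.$$
If $|T_W(x)|\le|\lambda|-\gamma$, then $f_{W'}(x)/f_W(x)\ge1-2\gamma$. The complementary event has probability at most $\gamma/|\lambda|$ under $f_W$. Therefore
$$\TV(f_W,f_{W'})\le2\gamma+\gamma/|\lambda|\le\frac{3|W-W'|}{|\lambda|\,W(1-W)}.$$
By~(\ref{small}), it follows that $E\,\TV(f_W,f_{W'})\le Cy^\kappa+3q/(\delta y)$ for any $y>0$.

\medskip
\textbf{c. The sample.} With probability at least $1-n^2/K$, the $n$ values of $Z_1$ fall in distinct intervals $I_l$. The observations then involve independent variables $\omega_l$. So the two mixture laws of the sample are at total variation distance at most
$$n^2/K+n\{Cy^\kappa+3q/(\delta y)\}.$$
With $K=\lceil q^{-1/(4s)}\rceil$ and $y=q^{1/4}$, this is at most $Cn^2e^{-\kappa d}$.
\end{proof}

\begin{remark}\rm
The same proof rules out prediction. Apply step c to $n+1$ observations, and use the first $n$ to build a $[0,1]$-valued predictor of $X_j$ from $(X_i,Z)$. Under the mixture with $\rho=0$, the new $X_j$ is independent of everything else, so the mean squared error is at least $1/12$. Hence it is at least $1/12-Cn^2e^{-\kappa d}$ for some $p\in\mathcal Q_\theta$. Yet the regression function $1/2+\theta(1-2V)/6$ has error $1/12-\theta^2/108$.
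\end{remark}

\section{Optimal rates in fixed dimension}

We now fix $d\ge3$ and $\ep_k=\ep>0$. The constants may depend on $(s,L,d,\ep)$. Define
$$\nu=\frac{2+m}{s}\quad\text{if }s\ge1,\qquad\nu=\max\left\{\frac{2+m}{s},\ \frac1{s^{d-1}},\ \frac{1+m}{s^{d-2}}\right\}\quad\text{if }s<1.$$

\begin{theorem}\label{T_fixed}
For every $s>0$, $m\in\{0,1\}$ and every regular vine $\Vc$,
$$\kappa\,n^{-1/(2+\nu)}\le\Rc_n(\Pc_m(\Vc))\le\Rc_n(\Pc_m)\le C\,n^{-1/(2+\nu)}.$$
\end{theorem}

Thus a simplified vine attains the bivariate rate $n^{-s/(2s+2)}$ if and only if $s^{d-2}\ge1/2$. Otherwise, its exponent is $s^{d-1}/(2s^{d-1}+1)$.

\medskip
\begin{proof}
\textbf{a. Upper bound.} For $s\ge1$, see~(\ref{holder}). Let $s<1$ and $\gamma\in(0,1)$. Put $\delta_k=\gamma^{s^{k+1-d}}$, so that $\delta_{k-1}^s=\delta_k\le\gamma$.

For an edge of $T_k$, partition the admissible $(g_e,\beta_e)$ into cells within which $g_e$ varies by at most $\gamma$, its two partial integrals by at most $\delta_k$, and $\beta_e$ by at most $\delta_1^{1/s}$. By Lemma~\ref{L_entropy}, the logarithm of the number of cells is at most
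$$C\{\gamma^{-(2+m)/s}+\delta_k^{-r_k/s}+\ln(1/\gamma)\}\le C\gamma^{-\nu},$$
where $r_1=1$ and $r_k=1+m$ for $k\ge2$. Choose one point in each nonempty cell. In Lemma~\ref{L_stab}, induction gives $\Delta_k\le C\delta_k$, so the chosen vines form a net of radius $C\gamma$. Apply~(\ref{yat}) with $\gamma=n^{-1/(2+\nu)}$.

\medskip
\textbf{b. A path in the vine.} For the lower bounds, we may assume that $n$ is large. Start from the top edge and follow the second inputs backwards. After relabelling the variables, $(k+1,k|1,\ldots,k-1)\in T_k$ for every $k$. Denote the copula densities of these edges by $c_k$, and give independence to all the other edges. Then
$$p(x)=\prod_{k=1}^{d-1}c_k(x_{k+1},V_k),\qquad V_1=x_1,\qquad V_{k+1}=\int_0^{x_{k+1}}c_k(t,V_k)\,dt .$$
The $V_k$ form the Rosenblatt transform of $X$, so they are i.i.d.\ uniform. When $m=1$, $c_2$ may also depend on $x_1$. Below, $\omega(x_1,\ldots,x_r)\in\{0,1\}$ is constant on each of the $K^r$ cubes of the regular grid.

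First let only $c_{1+m}$ differ from independence, and take
$$p_\omega=1+\kappa K^{-s}\,\omega(x_1,\ldots,x_{2+m})\prod_{r\le2+m}\chi_K(x_r).$$
Lemma~\ref{L_assouad}(ii), with $K=\lceil n^{1/(2s+2+m)}\rceil$, gives the lower bound $\kappa n^{-s/(2s+2+m)}$.

\medskip
\textbf{c. The other terms.} Let $s<1$ and $k\in\{1,1+m\}$. We now set $\delta_{k+1}=K^{-s}$, and $\delta_{l+1}=\delta_l^s$, $\lambda_l=\lceil1/\delta_l\rceil$ for $l>k$. Fix a small constant $\kappa_0\le1/30$. Take $c_l=1$ for $l<k$, so that $V_k=x_k$, and
\begin{align*}
c_k(u,x_k)&=1+\kappa_0\delta_{k+1}(1-2u)\,\omega(x_1,\ldots,x_k)\prod_{r\le k}\chi_K(x_r),\\
c_l(u,v)&=1+\kappa_0\lambda_l^{-s}(1-2u)\sin(2\pi\lambda_lv),\qquad l>k.
\end{align*}
These vines belong to $\Pc_m(\Vc)$. Every factor is within $\delta_d$ of one, so $|\ln(p_1/p_0)|\le C\delta_d$.

Let $V_l$ refer to $p_0$, and $V_l+\Delta_l$ to $p_1$. Then $|\Delta_l|\le\kappa_0\delta_l$ for $l>k$, and
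$$\Delta_{l+1}=2\kappa_0\lambda_l^{-s}\,x_{l+1}(1-x_{l+1})\sin(\pi\lambda_l\Delta_l)\cos(2\pi\lambda_lV_l+\pi\lambda_l\Delta_l).$$
Consider the event on which $|\chi_K(V_r)|\ge1/2$ for $r\le k$, $V_l\in[1/3,2/3]$ for $l>k$, and $|\cos(2\pi\lambda_lV_l)|\ge1/2$ for $k<l<d$. Under $p_0$, it has probability at least $\kappa$.

On this event, $x_l\in[1/4,3/4]$ for $l>k$, and $|\Delta_{k+1}|\ge\kappa\delta_{k+1}$. Since $|\pi\lambda_l\Delta_l|\le1/4$, the last display gives $|\Delta_{l+1}|\ge\kappa\lambda_l^{1-s}|\Delta_l|$. By induction, $|\Delta_d|\ge\kappa\delta_d$. Lemma~\ref{L_cdf} then yields $\TV(p_0,p_1)\ge\kappa\delta_d$.

Finally, $\delta_d=K^{-\sigma}$ with $\sigma=s^{d-k}$. Apply Lemma~\ref{L_assouad}(ii) with $M=K^k$ and $K=\lceil n^{1/(2\sigma+k)}\rceil$. The risk is at least $\kappa n^{-1/(2+k/\sigma)}$. The values $k=1$ and $k=1+m$ account for the remaining terms in $\nu$.
\end{proof}

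\appendix
\section{Technical lemmas}

\begin{lemma}\label{L_stab}
Let $p,p'\in\Pc_m(\Vc)$ and $\alpha=\min(s,1)$. Suppose that their pair copulae differ by at most $\gamma$, and that their $h$-functions in $T_k$ differ by at most $\delta_k$. Let $\Delta_k$ be the largest difference between corresponding outputs of $T_k$, with $\Delta_0=0$. Then
$$\Delta_k\le\delta_k+(1+\ep_k)\Delta_{k-1}+\ep_k\Delta_{k-1}^\alpha,\qquad\TV(p,p')\le Cd^2\big(\gamma+\max_{k\le d-2}\Delta_k^\alpha\big).$$
In particular, $\TV(p,p')\le Cd^3e^{2S}\gamma$ if $s\ge1$.
\end{lemma}

\begin{proof}
By Assumption~\ref{A1}, an $h$-function of $T_k$ satisfies
$$|h(u|v)-h(u'|v')|\le(1+\ep_k)|u-u'|+\ep_k|v-v'|^\alpha.$$
This gives the recursion. Corresponding factors of $p$ and $p'$ differ by at most $\gamma+2L\Delta_{k-1}^\alpha$, and they are at least $1/L$. The second bound follows from $\TV(p,p')\le\|\ln(p/p')\|_\infty$. If $s\ge1$, we may take $\delta_k=\gamma$, and then $\Delta_k\le k\gamma e^{2S}$.
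\end{proof}

\begin{lemma}\label{L_cdf}
Let $U_{i|D}$ and $U'_{i|D}$ be the conditional cdfs associated with two positive densities $p$ and $p'$. Then $E_p|U_{i|D}-U'_{i|D}|\le2\TV(p,p')$.
\end{lemma}

\begin{proof}
For fixed $x_D$, the two cdfs differ by at most $\frac12\int|p(t|x_D)-p'(t|x_D)|\,dt$. Moreover,
$$p(x_D)|p(t|x_D)-p'(t|x_D)|\le|p(t,x_D)-p'(t,x_D)|+p'(t|x_D)|p'(x_D)-p(x_D)|.$$
Each term on the right has integral at most $2\TV(p,p')$.
\end{proof}

The next lemma is a form of Assouad's lemma (Tsybakov, 2009, Chapter 2).

\begin{lemma}\label{L_assouad}
Let $A_1,\ldots,A_M$ be a partition of $[0,1]^d$, and let $p_\omega$, $\omega\in\{0,1\}^M$, be densities. Suppose that $p_\omega$ depends only on $\omega_l$ on $A_l$, and that $\int_{A_l}p_\omega=1/M$. Let $\tau=\TV(p_0,p_1)$, where $0$ and $1$ denote the constant vectors, and let $\Rc$ be the minimax risk over this family.
\begin{itemize}
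\item[(i)] We have $\Rc\ge(1-1/M)^n\,\tau/2$.
\item[(ii)] If $|\ln(p_1/p_0)|\le\gamma\le1$, then $\Rc\ge\exp(-4n\gamma^2/M)\,\tau/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'$ differ only in the coordinate $l$. For any $\hat p$,
$$\int_{A_l}|\hat p-p_\omega|+\int_{A_l}|\hat p-p_{\omega'}|\ge\int_{A_l}|p_0-p_1|.$$
Summing over $l$ and averaging over $\omega$ gives $\Rc\ge a\tau/2$, where $a$ is the smallest value of $\int\min(p_\omega^{\otimes n},p_{\omega'}^{\otimes n})$ over such pairs. The two densities agree outside $A_l$, so $a\ge(1-1/M)^n$. In case (ii), their Kullback--Leibler divergence is at most $(e^\gamma-1)^2/M\le4\gamma^2/M$. The Bretagnolle--Huber inequality then gives $a\ge\frac12\exp(-4n\gamma^2/M)$.
\end{proof}

\begin{lemma}\label{L_contract}
Let $Z_1,\ldots,Z_r$ be i.i.d.\ uniform, and let $|\theta_k|\le1$. Put $H_0(w)=w$ and $H_k(w)=h_{\theta_k}(H_{k-1}(w)|Z_k)$. Given $Z$, let $W$ and $W'$ be independent with cdf $H_r$. Then $W$ is uniform, and $E|W-W'|\le\exp(-\sum_k\theta_k^2/24)$.
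\end{lemma}

\begin{proof}
For fixed $w$, the sequence $H_k(w)$ is a martingale, so $W$ is uniform. Write $H=H_{k-1}(w)$, $\xi=2Z_k-1$, $a=\theta_k(1-H)\xi$ and $b=\theta_kH\xi$. Then
$$H_k(1-H_k)=H(1-H)(1+a)(1-b).$$
Squaring, and using $2\sqrt{(1-a^2)(1-b^2)}\le2-a^2-b^2$, we find
$$\tfrac12\big\{\sqrt{(1+a)(1-b)}+\sqrt{(1-a)(1+b)}\big\}\le\sqrt{1-(a+b)^2/4}\le1-\theta_k^2\xi^2/8 .$$
Since $\xi$ is symmetric and $E\xi^2=1/3$, the $k$-th step multiplies $E\sqrt{H(1-H)}$ by at most $1-\theta_k^2/24$. Finally,
$$E|W-W'|=2\int_0^1E[H_r(1-H_r)]\,dw\le\int_0^1E\sqrt{H_r(1-H_r)}\,dw,$$
which gives the result.
\end{proof}

\begin{lemma}\label{L_entropy}
Let $s<1$ and $r\in\{1,2\}$. Consider the functions $h(u,z)=\int_0^ug(t,z)\,dt$, where $z$ ranges over a fixed box of $\mathbb R^r$, $\|g\|_s\le1+L$ and $h(1,z)=1$. They can be covered by $\exp(C\delta^{-r/s})$ sup-norm balls of radius $\delta$.
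\end{lemma}

\begin{proof}
Use the Faber--Schauder expansion
$$h(u,z)=u+\sum_{j\ge0}\sum_{l=1}^{2^j}a_{jl}(z)\,\phi_{jl}(u).$$
For each $j$, the hat functions $\phi_{jl}$ have height one and disjoint supports. The coefficient $a_{jl}$ is half the difference between the integrals of $g$ over the two halves of a dyadic interval. Hence $\|a_{jl}\|_s\le C2^{-j}$.

Let $\mu=(1-s)/2$, and approximate $a_{jl}$ within $\delta2^{-\mu j}$. The total error is at most $C\delta$. The total entropy is at most $C\delta^{-r/s}\sum_j2^j2^{-j(1-\mu)r/s}$, and this series converges because $(1-\mu)r/s>1$.
\end{proof}

\end{document}
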